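\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4,parskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Recovering K3 surfaces from their reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that the reductions of a K3 surface over a number field determine its derived category over $\C$. They also determine the complex surface itself, except in eight types of isogeny classes, each of which contains counterexamples. We use open image theorems and the theory of spinor genera.
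\end{abstract}

\section{Introduction}

By Faltings' theorem \cite{Fa}, the reductions of an abelian variety over a number field determine it up to isogeny. Khare and Larsen \cite{KL} proved a version for reductions over the algebraic closures of the residue fields. For K3 surfaces, the Mumford--Tate conjecture for products \cite{Co} shows in a similar way that the reductions determine the rational Hodge structure. These statements leave open whether the surface, or at least its derived category, can be recovered. To our knowledge, neither question has been answered before.

This paper settles both. On the one hand, two K3 surfaces are geometrically derived equivalent as soon as their reductions are so at a set of places of density one (Thm.~\ref{Thm:derived}). The closest earlier result is due to Frei, Hassett and V\'arilly-Alvarado \cite{FHV}, whose examples show that positive density does not suffice.

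On the other hand, the corresponding statement for isomorphism can fail, and we determine the isogeny classes where it does. Outside eight explicit types, the reductions determine the surface (Thm.~\ref{Thm:iso}). Every isogeny class of one of these types contains arbitrarily many non-isomorphic surfaces which become isomorphic over almost all residue fields (Thm.~\ref{Thm:exc}). This happens already in Picard number one.

Our method compares lattices which differ by an ad\'elic isometry. It builds on Charles' observation \cite{Ch} that certain K3 surfaces acquire new divisors at every place. The idea of prescribing the position of these divisors through an open image theorem comes from \cite{FHV}. Determinant and spinor norm are used as in the work of Miranda and Morrison \cite{MiMo}, and we lift Fourier--Mukai partners following Lieblich and Olsson \cite{LO}.

We end with an explicit example and some remarks (Sect.~\ref{s:Rem}). All K3 surfaces are projective, and number fields are embedded in $\C$. Density means Dirichlet density, and ``almost all'' means all but finitely many. The main notation is collected at the beginning of Sect.~\ref{s:K3}.

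\section{Lattices and spinor norms}
\label{s:lattices}

We first collect the arithmetic of quadratic forms that we need. Our main reference is O'Meara's book \cite{OM}. A subscript $\ell$ denotes the tensor product with $\Z_\ell$.

Let $U$ be a non-degenerate quadratic space over a field $\kappa$ of characteristic zero. Determinant and spinor norm give a homomorphism
\[
\theta:\OO(U)\to\{\pm1\}\times\kappa^*/\kappa^{*2}
\]
which sends the reflection $s_x$ to $(-1,(x,x)/2)$. Its kernel is denoted by $\OO'(U)$. If $U$ lies in a larger space, we always extend its isometries by the identity on $U^\bot$. This does not change $\theta$. We shall use four classical facts.

\begin{itemize}
\item[(L1)] If $\det(1+g)\neq0$, then $\theta(g)=(1,\det\frac{1+g}2)$ \cite{Zs}.
\item[(L2)] Let $N$ be a unimodular $\Z_\ell$-lattice, $\ell$ odd. Then $\theta(\OO(N))\subseteq\{\pm1\}\times\Z_\ell^*/\Z_\ell^{*2}$, with equality if $N$ has rank at least two \cite[92:5]{OM}.
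\item[(L3)] An isometry between primitive sublattices of an even unimodular $\Z_\ell$-lattice extends to an isometry of the whole lattice \cite[\S4]{Kn}.
\item[(L4)] Let $U$ be indefinite over $\Q$ of dimension at least three. Then $\theta$ is surjective, and $\OO'(U)$ is dense in the restricted product of the groups $\OO'(U_\ell)$ \cite[101:8, 104:4]{OM}.
\end{itemize}

\begin{Lemma}\label{Lem:SA}
Let $H,H'$ be even unimodular lattices of full rank in a rational quadratic space. Let $U$ be a non-degenerate indefinite subspace of dimension at least three, and let $t\in\{\pm1\}\times\Q^*$. Assume that for each $\ell$ there is $g_\ell\in\OO(U_\ell)$ with $g_\ell H_\ell=H'_\ell$ and $\theta(g_\ell)=t$. Then $hH=H'$ for some $h\in\OO(U)$.
\end{Lemma}

\begin{proof}
Choose $h_0\in\OO(U)$ with $\theta(h_0)=t$. The set of $g\in\OO'(U_\ell)$ with $gH_\ell=h_0^{-1}H'_\ell$ is open and contains $h_0^{-1}g_\ell$. For almost all $\ell$, it is the stabiliser of $H_\ell\cap U_\ell$ in $\OO'(U_\ell)$. By (L4), some $h_1\in\OO'(U)$ lies in all these sets. Take $h=h_0h_1$.
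\end{proof}

Now let $H$ be an even unimodular $\Z_\ell$-lattice. For a non-degenerate subspace $U\subseteq H\otimes\Q_\ell$, put
\[
K(U)=\{g\in\OO(U);\ gH=H\}.
\]
The orthogonal projection of $H$ to $U$ is the dual lattice $(H\cap U)^\vee$. Hence $K(U)$ consists of the isometries of $H\cap U$ which act trivially on the discriminant group. The next lemma says that an almost isotropic summand contributes no new spinor norms.

\begin{Lemma}\label{Lem:limit}
Let $V\subseteq H\otimes\Q_\ell$ be non-degenerate and $N=H\cap V$. Let $L_1,L_2,\dots$ be non-degenerate subspaces of $V^\bot$ of equal dimension and $M_j=H\cap L_j$. Assume that
\[
H\cap(V\oplus L_j)=N\oplus M_j\quad\text{and}\quad(M_j,M_j)\subseteq\ell^j\Z_\ell.
\]
Then $\theta(K(V\oplus L_j))=\theta(K(V))$ for all large $j$.
\end{Lemma}

\begin{proof}
Otherwise, for infinitely many $j$ there is $g_j\in K(V\oplus L_j)$ with $\theta(g_j)\notin\theta(K(V))$. Write
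\[
g_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}
\]
as an integral block matrix on $N\oplus M_j$. Since $\ell^{-j}M_j\subseteq M_j^\vee$, we have $b_j\equiv0$ and $d_j\equiv1$ modulo $\ell^j$. Moreover $(a_j-1)N^\vee\subseteq N$, and $a_j$ preserves the form on $N$ modulo $\ell^j$. Hence a subsequence of the $a_j$ converges to some $a\in K(V)$.

Along this subsequence, the diagonal blocks of $g_ja^{-1}$ tend to the identity and the upper right block tends to zero. The remaining block is integral, so $\det\frac12(1+g_ja^{-1})$ tends to $1$. By (L1), eventually $\theta(g_j)=\theta(a)$, a contradiction.
\end{proof}

\section{K3 surfaces over number fields}
\label{s:K3}

Let $X$ be a K3 surface over a number field $k$. General references are \cite{Hu} and, for positive characteristic, \cite{LO}.

\begin{tabular}{lll}
\textbf{Notation:}&$H$&$H^2(X_\C,\Z(1))$ with the intersection form\\
&$N,\ T$&N\'eron--Severi and transcendental lattice of $X_\C$\\
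&$V,\ W$&$N\otimes\Q$ and $T\otimes\Q$\\
&$\rho$&rank of $N$\\
&$E$&algebra of Hodge endomorphisms of $W$\\
&$m$&$\dim_EW$, so that $m\,[E:\Q]=22-\rho$\\
&$v,\ p$&a place of good reduction and its residue characteristic\\
&$X_v,\ \bar X_v$&the reduction over the residue field and over its algebraic closure
\end{tabular}

For a second surface $Y$, we write $H',N',T'$ and so on. By the Torelli theorem, $X_\C\cong Y_\C$ if and only if $H$ and $H'$ are Hodge isometric. We call $X$ and $Y$ \emph{isogenous} if $H\otimes\Q$ and $H'\otimes\Q$ are Hodge isometric. By Witt's theorem, it is equivalent to ask this for $W$ and $W'$.

\begin{Theorem}[Mukai, Orlov, cf.~{\cite[Ch.~16]{Hu}}; Lieblich--Olsson \cite{LO}]\label{Thm:FM}
The surfaces $X_\C$ and $Y_\C$ are derived equivalent if and only if $T$ and $T'$ are Hodge isometric. In this case, $Y_\C$ is a fine moduli space of stable sheaves on $X_\C$. Over an algebraically closed field of characteristic $\neq2$, derived equivalent K3 surfaces of Picard number at least $12$ are isomorphic.
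\end{Theorem}

\begin{Theorem}[Buskin \cite{Bu}]\label{Thm:Bu}
Every Hodge isometry $H\otimes\Q\to H'\otimes\Q$ is induced by an algebraic cycle with rational coefficients.
\end{Theorem}

\begin{Theorem}[Zarhin \cite{Za}]
The Hodge structure $W$ is irreducible, and $E$ is a totally real field or a CM field. The form on $W$ is the trace of a symmetric resp.~hermitian form $\Phi$ over $E$. The Hodge group $G$ of $W$ is the Weil restriction of $\SO(\Phi)$ resp.~$\mathrm U(\Phi)$.
\end{Theorem}

If $E$ is totally real, then $m\geq3$ \cite[Lem.~3.2]{vG}. Let $E_0$ be the maximal totally real subfield of $E$. We have $W_\ell=\bigoplus W_w$, where $w$ runs through the places of $E_0$ above $\ell$.

\begin{Definition}
The surface $X$ is called \emph{odd} if $E$ is totally real and $m$ is odd.
\end{Definition}

Let $A$ be a maximal torus of $G$ over $\Q_\ell$. Its non-zero weights on $W_\ell$ have multiplicity one. We call its fixed space $L\subset W_\ell$ the \emph{axis} of $A$. The axis is zero unless $X$ is odd. In the odd case, the axes are exactly the spaces $E_\ell x$ with $\Phi(x,x)\in E_\ell^*$. An element of $A(\Q_\ell)$ is \emph{regular} if its eigenvalues on $L^\bot\subseteq W_\ell$ are pairwise distinct and different from $1$.

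\begin{Theorem}[Tankeev, Andr\'e \cite{An}; Cadoret--Moonen \cite{CM}; Commelin \cite{Co}]\label{Thm:MT}
After a finite extension of $k$, the following holds. The absolute Galois group acts trivially on $V$, and on each $W_\ell$ through $G(\Q_\ell)$. Its image in $\prod_{\ell\in S}G(\Q_\ell)$ is open for every finite set of primes $S$. For a second K3 surface $Y$, the Galois equivariant maps $W_\ell\to W'_\ell$ are spanned by the morphisms of Hodge structures $W\to W'$.
\end{Theorem}

Finite extensions of $k$ preserve sets of places of density one. \emph{In all proofs we therefore assume that Thm.~\ref{Thm:MT} holds over $k$, and that the Galois action on $H/3H$ and $H'/3H'$ is trivial.}

An extension of $v$ to $\bar k$ identifies $H_\ell$ with $H^2(\bar X_v,\Z_\ell(1))$ for $\ell\neq p$. It also determines a Frobenius element $F$, which acts semisimply \cite{De}. We always take $p>3$. Since $F\equiv1$ modulo $3$, its eigenvalues on $H_\ell\oplus H'_\ell$ generate a torsion-free group. Hence a map which commutes with a power of $F$ commutes with $F$.

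By the Tate conjecture \cite{MP}, the fixed space of $F$ is $\NS(\bar X_v)\otimes\Q_\ell$. Let $W_{v,\ell}\subseteq W_\ell$ be its orthogonal complement. The characteristic polynomial $P_v$ of $F$ on $W_{v,\ell}$ lies in $\Q[t]$ and does not depend on $\ell$. It is a power of an irreducible polynomial whose roots have absolute value $1$ \cite[Thm.~1]{Ta}.

A derived equivalence between $\bar X_v$ and $\bar Y_v$ acts on the integral $\ell$-adic Mukai lattices. It thus induces isometries
\begin{equation}\label{eq:f}
f:T_\ell\cap W_{v,\ell}\xrightarrow{\ \sim\ }T'_\ell\cap W'_{v,\ell}\qquad(\ell\neq p).
\end{equation}
They commute with $F$, and they all come from one cycle of codimension two with coefficients in $\frac12\Z$.

\begin{Lemma}\label{Lem:Frob}
For each $\ell$ in a finite set $S$, let $A_\ell$ be a maximal torus of $G$ over $\Q_\ell$. Every set of places of density one contains infinitely many $v$ of degree one such that, for a suitable extension of $v$ to $\bar k$, the element $F$ is regular in $A_\ell(\Q_\ell)$ for all $\ell\in S$.
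\end{Lemma}

\begin{proof}
The Galois image $\Gamma\subset\prod G(\Q_\ell)$ is open, so it contains regular elements of $\prod A_\ell(\Q_\ell)$. The conjugation map $G\times A_\ell\to G$ is submersive at regular elements. Hence their $\Gamma$-conjugates form a non-empty open subset of $\Gamma$. By Chebotarev's theorem, it contains the Frobenius class at a set of places of positive density. Changing the extension of $v$ conjugates $F$ by an arbitrary element of $\Gamma$.
\end{proof}

At such a place, $P_v$ is separable and hence irreducible. For $\ell\in S$, we have $\NS(\bar X_v)\otimes\Q_\ell=V_\ell\oplus L$, where $L$ is the axis of $A_\ell$.

\section{What the reductions determine}
\label{s:main}

We can now state our results. The first one holds without exception.

\begin{Theorem}\label{Thm:derived}
For K3 surfaces $X,Y$ over a number field, the following are equivalent:
\begin{itemize}
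\item[(i)] $X_\C$ and $Y_\C$ are derived equivalent;
\item[(ii)] $\bar X_v$ and $\bar Y_v$ are derived equivalent for almost all $v$;
\item[(iii)] $\bar X_v$ and $\bar Y_v$ are derived equivalent for a set of $v$ of density one.
\end{itemize}
\end{Theorem}

We say that $X$ is \emph{determined by its reductions} if the following holds for every K3 surface $Y$ over a finite extension of $k$: if $\bar X_v\cong\bar Y_v$ for a set of $v$ of density one, then $X_\C\cong Y_\C$.

\begin{Definition}
We call $X$ \emph{exceptional} if $E$ is totally real and the invariants of $X$ form a column of the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$\rho$&1&2&4&7&7&8&10&11\\\hline
$m$&3&5&3&3&5&7&3&11\\\hline
$[E:\Q]$&7&4&6&5&3&2&4&1\\\hline
\end{tabular}
\end{center}
\end{Definition}

This condition only depends on the isogeny class of $X$.

\begin{Theorem}\label{Thm:iso}
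A K3 surface over a number field which is not exceptional is determined by its reductions.
\end{Theorem}

\begin{Theorem}\label{Thm:exc}
Each of the eight exceptional types occurs over a number field. Let $X$ be exceptional and $r\geq1$. Then there are K3 surfaces $X_1,\dots,X_r$ over a common number field, all isogenous to $X$, such that
\begin{itemize}
\item[(i)] the $X_i$ are pairwise non-isomorphic over $\C$;
\item[(ii)] for almost all $v$, their reductions are isomorphic over the residue field of $v$.
\end{itemize}
\end{Theorem}

Before turning to the proofs, we record the outcome in terms of the Picard number alone.

\begin{Corollary}
Let $1\leq\rho\leq20$. All K3 surfaces of geometric Picard number $\rho$ over number fields are determined by their reductions if and only if $\rho\notin\{1,2,4,7,8,10,11\}$.
\end{Corollary}

\section{Derived equivalent reductions}
\label{s:derived}

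In Thm.~\ref{Thm:derived}, the implication (i)$\Rightarrow$(ii) follows by spreading out a Fourier--Mukai kernel, and (ii)$\Rightarrow$(iii) is trivial. To prove the remaining one, we first construct an isogeny.

\begin{Lemma}\label{Lem:isog}
Under condition (iii) of Thm.~\ref{Thm:derived}, $X$ and $Y$ are isogenous.
\end{Lemma}

\begin{proof}
By (\ref{eq:f}), Frobenius has the same trace on $H_3$ and $H'_3$ at a set of places of density one. Both rational representations are semisimple, and $W_3,W'_3$ have no invariant vectors. Hence $W_3\cong W'_3$. By Thm.~\ref{Thm:MT} and irreducibility, there is an isomorphism of Hodge structures $\psi:W\to W'$. Comparing the two polarisations, we find a totally positive $\lambda\in E_0$ with
\[
(\psi x,\psi y)=(\lambda x,y).
\]
It suffices to show that $\lambda=e\bar e$ for some $e\in E$, since then $\psi e^{-1}$ is an isometry.

Fix a place $w|\ell$ of $E_0$ and a maximal torus over $\Q_\ell$. Choose $v$ as in Lem.~\ref{Lem:Frob} with derived equivalent reductions. The map $u=\psi^{-1}f$ commutes with $F$, which has distinct eigenvalues on $W_{v,\ell}$. So $u$ is a polynomial in $F$. In particular, it is $E$-linear and
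\begin{equation}\label{eq:lambda}
\lambda\,\Phi(ux,uy)=\Phi(x,y)\qquad(x,y\in W_{v,\ell}).
\end{equation}

Let $E$ be a CM field. We take the torus given by an orthogonal basis of the hermitian space $W_\ell$. Then $u$ acts on each basis vector by a scalar, and (\ref{eq:lambda}) shows that $\lambda$ is a local norm at $w$. As $\lambda$ is totally positive, Hasse's norm theorem applies.

Let $E$ be totally real, and let $a\in E_w^*$ be a non-square. A ternary form of determinant $d$ over $E_w$ represents every square class except possibly $-d$. Taking the complement of a vector of square $-ad$, we find a plane $P\subset W_w$ of determinant $-a$. Choose a torus containing $\SO(P)$. Then $u$ acts on $P$ as an element of $E_w(\sqrt a)$. By (\ref{eq:lambda}), $\lambda$ is a norm from this field. Since $a$ was arbitrary, $\lambda$ is a square in every $E_w$, and hence in $E$.
\end{proof}

From now on, we identify $H\otimes\Q$ and $H'\otimes\Q$ by a Hodge isometry. Thus $H$ and $H'$ are two lattices in $V\oplus W$. By Thm.~\ref{Thm:Bu}, the identification is given by a cycle, which we may take over $k$ and reduce at almost all $v$. In particular, $W_{v,\ell}=W'_{v,\ell}$ and
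\begin{equation}\label{eq:Vv}
V_v:=\NS(\bar X_v)\otimes\Q=\NS(\bar Y_v)\otimes\Q.
\end{equation}
The next proposition shows that, at suitable places, every equivalence acts through $E$.

\begin{Proposition}\label{Prop:rigid}
Let $S$ be a finite set of primes. There are a prime $\ell_0\notin S$, a maximal torus $A_0$ of $G$ over $\Q_{\ell_0}$ and a finite set $\mathcal U\subset\{u\in E;\ u\bar u=1\}$ with the following property. For almost all $v$ at which $F$ is regular in $A_0$, any derived equivalence between $\bar X_v$ and $\bar Y_v$ acts on all $W_{v,\ell}$ $(\ell\neq p)$ as one and the same element of $\mathcal U$.
\end{Proposition}

\begin{proof}
Choose an even integer $n$ which clears the denominators of the identifying cycle and satisfies $nT'\subseteq T$. Let $v$ be a place with $p\nmid n$ at which $P_v$ is irreducible, and consider the field $K_v=\Q[F]=\Q[t]/(P_v)$.

Let $Z$ be a self-correspondence of $\bar X_v$ of codimension two with rational coefficients. It commutes with $F$, so it acts on $W_{v,\ell}$ by an element $z_\ell\in K_v\otimes\Q_\ell$. The projector onto $W_{v,\ell}$ is a rational polynomial in $F$. By the Lefschetz formula, the traces of the $z_\ell F^i$ are therefore rational and independent of $\ell$. Since the trace form of $K_v$ is non-degenerate, all $z_\ell$ equal one element of $K_v$.

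In particular, the maps (\ref{eq:f}) are given by some $u\in K_v$. They are isometries, so all conjugates of $u$ have absolute value $1$. For $\ell\neq p$, the element $nu$ preserves the lattice $T_\ell\cap W_{v,\ell}$, so it is integral at $\ell$. It is also integral at $p$. Indeed, $u$ comes from a correspondence with coefficients in $\Z[1/n]$, and all powers of this correspondence have trace in $\Z[1/n]$. Thus $nu$ is an algebraic integer of degree at most $22$ with bounded conjugates. This leaves finitely many possibilities for the minimal polynomial of $u$, independently of $v$.

Choose $\ell_0\notin S$ such that all these polynomials and the field $E$ split completely at $\ell_0$. Then the eigenvalues of $u$ on $W_{v,\ell_0}$ lie in $\Q_{\ell_0}$.

If $E$ is totally real, let $A_0$ contain $\SO(P)$ for an anisotropic plane $P$ in some $W_w$. Then $u$ acts on $P$ as a rotation with eigenvalues in $\Q_{\ell_0}$, hence as $\pm1$. Since $K_v$ is a field, $u=\pm1$.

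If $E$ is a CM field, then $G$ becomes a product of copies of $\mathrm{GL}_m$ over $\Q_{\ell_0}$. In each factor, let $A_0$ be the multiplicative group of a field of degree $m$. Then $u$ acts by a scalar on each eigenspace of $E$, so $u\in E\otimes\Q_{\ell_0}$. The field $E$ is spanned by elements of norm one, and these are induced by cycles by Thm.~\ref{Thm:Bu}. By the second paragraph, $E\subseteq K_v$ for almost all $v$, compatibly with all $\ell\neq p$. Therefore $u\in K_v\cap(E\otimes\Q_{\ell_0})=E$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:derived}]
Assume (iii). By Thm.~\ref{Thm:FM}, we need a Hodge isometry between $T$ and $T'$.

Suppose that $X$ is not odd. By Lem.~\ref{Lem:Frob}, we can choose $v$ as in Prop.~\ref{Prop:rigid} with derived equivalent reductions. We take $p$ so large that $uT_p=T'_p$ for all $u\in\mathcal U$. There is no axis, so $W_{v,\ell}=W_\ell$. By (\ref{eq:f}), some $u\in\mathcal U$ satisfies $uT_\ell=T'_\ell$ for all $\ell\neq p$. Hence $uT=T'$.

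Suppose that $X$ is odd, so that $\mathcal U\subseteq\{\pm1\}$. Fix $\ell$ and $t\in T_\ell$ with $\Phi(t,t)\in E_\ell^*$. Choose a maximal torus over $\Q_\ell$ whose axis is orthogonal to $t$. Apply Lem.~\ref{Lem:Frob} to this torus and to the torus $A_0$ of Prop.~\ref{Prop:rigid} for $S=\{\ell\}$. We obtain a place $v$ with
\[
t\in T_\ell\cap W_{v,\ell}=T'_\ell\cap W_{v,\ell}.
\]
Such vectors $t$ are dense in $T_\ell$, so $T_\ell\subseteq T'_\ell$. By symmetry, $T=T'$.
\end{proof}

\section{Isomorphic reductions}
\label{s:iso}

This section proves Thm.~\ref{Thm:iso}. For odd surfaces, the reductions have additional divisors, and these might produce additional isomorphisms. We control them by choosing the axis close to an isotropic subspace. The groups $K(\,\cdot\,)$ are formed with respect to $H_\ell$.

\begin{Lemma}\label{Lem:axis}
Let $X$ be odd and not exceptional, with $\rho\leq11$. For every $\ell$, there is an axis $L\subset W_\ell$ such that $\theta(K(V_\ell\oplus L))=\theta(K(V_\ell))$.
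\end{Lemma}

\begin{proof}
Since $m$ divides $22-\rho$, the pair $(\rho,m)$ is one of
\begin{equation}\label{eq:list}
(1,7),\ (1,21),\ (3,19),\ (4,9),\ (5,17),\ (7,15),\ (9,13).
\end{equation}
We construct an $E_\ell$-submodule $B\subset W_\ell$ with $B\cap T_\ell^\vee\subset T_\ell$, such that each component $B_w$ contains both a non-zero isotropic vector and a non-isotropic vector.

The group $T^\vee/T\cong N^\vee/N$ is generated by $\rho$ elements. If $(\rho,m)=(9,13)$, then $E=\Q$ and $T_\ell$ has an even unimodular orthogonal summand of rank at least four. This summand is isotropic, and we let $B$ be its span.

In the other cases, choose a basis of $T_\ell^\vee$ in which all but $\rho$ vectors lie in $T_\ell$. These vectors span the orthogonal complement of some $y_1,\dots,y_\rho\in W_\ell$. Let $B$ be the orthogonal complement of $\sum E_\ell y_i$. Then $B\cap T_\ell^\vee\subset T_\ell$, and each $B_w$ has dimension at least $m-\rho$ over $E_w$. By (\ref{eq:list}), $m-\rho\geq5$ and $m-\rho>m/2$. So $B_w$ is isotropic, but not totally isotropic.

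Take $x_0\in B$ with non-zero isotropic components. Approximate it by vectors $x_j\in B$ with $\Phi(x_j,x_j)\in E_\ell^*$, and put $L_j=E_\ell x_j$. The $L_j$ converge to the totally isotropic space $E_\ell x_0$. After passing to a subsequence, the form on $H_\ell\cap L_j$ is thus divisible by $\ell^j$. The projection of $H_\ell\cap(V_\ell\oplus L_j)$ to $W_\ell$ lies in $B\cap T_\ell^\vee\subset T_\ell$. Hence this lattice equals $N_\ell\oplus(H_\ell\cap L_j)$, and Lem.~\ref{Lem:limit} applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:iso}]
Assume that $\bar X_v\cong\bar Y_v$ for a set of density one. By Thm.~\ref{Thm:derived}, we can identify $H\otimes\Q$ and $H'\otimes\Q$ such that $T=T'$. By Thm.~\ref{Thm:FM}, we may assume $\rho\leq11$. Let $S$ consist of $2$, the primes dividing $\det T$ and the primes with $H_\ell\neq H'_\ell$.

Suppose that $X$ is not odd. Choose $v$ as in Prop.~\ref{Prop:rigid} with isomorphic reductions, such that $p\notin S$ and all elements of $\mathcal U$ preserve $T_p$. Here $V_v=V$. An isomorphism of the reductions therefore gives $h\in\OO(V)$ and $u\in\mathcal U$ with $(h\oplus u)H_\ell=H'_\ell$ for all $\ell\neq p$. The lattices $N_p$ and $N'_p$ are unimodular. So they equal $\NS(\bar X_v)\otimes\Z_p$ and $\NS(\bar Y_v)\otimes\Z_p$, and $hN_p=N'_p$. Thus $h\oplus u$ is a Hodge isometry from $H$ onto $H'$.

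Suppose that $X$ is odd. By (L3), for each $\ell$ there is $g_\ell\in\OO(V_\ell)$ with $g_\ell H_\ell=H'_\ell$. We take $g_\ell=1$ for $\ell\notin S$. Enlarge $k$ so that it contains the roots of unity of order $8\prod_{\ell\in S}\ell$. For $\ell\in S$, choose a maximal torus with axis as in Lem.~\ref{Lem:axis}. Apply Lem.~\ref{Lem:Frob} to these tori and to $A_0$. This gives a place $v$ of degree one with isomorphic reductions and $p\notin S$. Note that $p$ is a square in $\Q_\ell$ for all $\ell\in S$.

By Prop.~\ref{Prop:rigid}, an isomorphism of the reductions acts on the $W_{v,\ell}$ by a common sign. Multiplying by this sign and using (\ref{eq:Vv}), we obtain
\[
\gamma\in\OO(V_v)\quad\text{with}\quad\gamma H_\ell=H'_\ell\ \text{ for all }\ell\neq p.
\]
By (L2), the spinor norm of $\gamma$ has even valuation outside $S\cup\{p\}$. Write $\theta(\gamma)=(\epsilon,sp^i)$, where $s$ is an integer with prime factors in $S$. For $\ell\in S$, we have $g_\ell^{-1}\gamma\in K(V_v\otimes\Q_\ell)$. By the choice of the axes and of $p$, it follows that
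\begin{equation}\label{eq:theta}
(\epsilon,s)\in\theta\bigl(g_\ell K(V_\ell)\bigr)\qquad(\ell\in S).
\end{equation}

If $\rho=1$, then $\OO(V_\ell)=\{\pm1\}$. So (\ref{eq:theta}) shows that $h=\epsilon\in\OO(V)$ maps $H_\ell$ onto $H'_\ell$ for $\ell\in S$. For $\ell\notin S$ this is clear. Otherwise $\rho\geq3$ by (\ref{eq:list}). Then (L2) shows that (\ref{eq:theta}) also holds for $\ell\notin S$, and Lem.~\ref{Lem:SA} yields $h\in\OO(V)$ with $hH=H'$. In both cases $h$ is a Hodge isometry, and the Torelli theorem completes the proof.
\end{proof}

\section{Exceptional K3 surfaces}
\label{s:exc}

To prove Thm.~\ref{Thm:exc}, we start with a criterion for isomorphic reductions.

\begin{Proposition}\label{Prop:crit}
Let $X,Y$ be K3 surfaces over a number field with $H,H'\subset V\oplus W$ and $T=T'$. Let $X$ be odd with $\rho+[E:\Q]\geq3$. Assume the following for every $\ell$:
\begin{itemize}
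\item[$(*)$] If a non-degenerate subspace $U\subseteq V_\ell\oplus W_\ell$ contains $V_\ell$ and a non-zero vector of each $W_w$, then $gH_\ell=H'_\ell$ for some $g\in\OO'(U)$.
\end{itemize}
Then, after a finite extension of the ground field, $X_v\cong Y_v$ for almost all $v$.
\end{Proposition}

\begin{proof}
By Thm.~\ref{Thm:FM}, after enlarging $k$, the surface $Y$ is a fine moduli space of stable sheaves on $X$. The universal sheaf induces a Hodge isometry of $T$, which is $\pm1$ since $E$ is totally real. By \cite{La}, this description of $Y$ spreads out to almost all $v$. Fix such a place with $p\nmid\det T$ and $H_p=H'_p$.

We first show that $\bar X_v\cong\bar Y_v$. If $\bar X_v$ has infinite height, then its Picard number is $22$ \cite{MP}, and Thm.~\ref{Thm:FM} applies. Otherwise $\bar X_v$ lifts to the Witt vectors together with all its line bundles \cite[Cor.~4.2]{LM}. As in \cite{LO}, the relative moduli space of stable sheaves with the same polarisation and Mukai vector is a smooth lift of $\bar Y_v$ and carries a universal sheaf. Let $X^\sharp,Y^\sharp$ be complex fibres of the two lifts. The universal sheaf identifies their algebraic Mukai lattices compatibly with specialisation. So all line bundles on $\bar Y_v$ lift as well. After twisting by one of them, we may assume that the new universal sheaf specialises to the old one.

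Through specialisation, the cohomology of $X^\sharp$ and $Y^\sharp$ with coefficients in $\Z_\ell(1)$ is identified with $H_\ell$ and $H'_\ell$ for $\ell\neq p$. Moreover, $V$ is a subspace of both rational N\'eron--Severi groups. Combine the identity on $V$ with the action of the universal sheaf on $V^\bot$, multiplied by the above sign. This gives a Hodge isometry
\[
\iota:H^2(X^\sharp,\Q(1))\to H^2(Y^\sharp,\Q(1))
\]
which induces the identity of $V_\ell\oplus W_\ell$ for $\ell\neq p$. It also identifies the two $\Z_p$-lattices, because $N_p=N'_p$ is unimodular and the universal sheaf acts integrally.

Let $U=\NS(X^\sharp)\otimes\Q$. For $\ell\neq p$, the space $U_\ell$ is the fixed space of $F$. On each $W_w$, Frobenius acts by a special orthogonal transformation in odd dimension, so it has a non-zero fixed vector. Hence $\dim U\geq\rho+[E:\Q]\geq3$, and $(*)$ applies to $U_\ell$. By Lem.~\ref{Lem:SA} with $t=1$, there is $h\in\OO(U)$ such that $\iota h$ is an integral Hodge isometry. Thus $X^\sharp\cong Y^\sharp$. By Matsusaka--Mumford \cite{MaMu}, $\bar X_v$ and $\bar Y_v$ are birational, hence isomorphic.

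It remains to descend an isomorphism $\phi:\bar X_v\to\bar Y_v$. Let $\phi^F$ be its Frobenius conjugate. Frobenius acts trivially on both N\'eron--Severi groups. So the automorphism $\phi^{-1}\phi^F$ fixes an ample class and has finite order. It is trivial on $H/3H$, hence on $H_3$ by Minkowski's lemma. Automorphisms act faithfully on $H_3$ \cite{Ke}, so $\phi^F=\phi$.
\end{proof}

Now let $X$ be exceptional. We modify $H$ at a few primes by a variant of Kneser's neighbour construction (for neighbours of K3 surfaces, cf.~\cite{Va}). Consider an odd prime $\ell\nmid\det T$ which splits completely in $E(\sqrt{\det N})$ and such that $T_\ell$ is stable under the ring of integers of $E$. There are infinitely many such primes. We have
\[
H_\ell=N_\ell\oplus T_\ell,\qquad T_\ell=\bigoplus_wT_w,
\]
where each $T_w$ is a unimodular $\Z_\ell$-lattice of rank $m$. Recall that such lattices are classified by rank and determinant. We choose an isometric embedding $\varphi:N_\ell(-1)\to T_\ell$ and an involution $g_\ell\in\OO(N_\ell)$ as follows.

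\begin{itemize}
\item[(a)] \emph{$\rho\geq4$.} Here $m\leq\rho$, and we require that the image of $\varphi$ contains one $T_w$. For $\rho\leq10$, complete $T_w$ by a summand of its complement of rank $\rho-m<22-\rho-m$ with suitable determinant. For $\rho=11$, we have $T_\ell\cong N_\ell(-1)$ since $\det H=-1$. Let $g_\ell$ be the reflection in a vector of $N_\ell$ whose square is a unit.
\item[(b)] \emph{$\rho=2$.} Let $\varphi$ be arbitrary and $g_\ell=-1$.
\item[(c)] \emph{$\rho=1$.} There are seven ternary lattices $T_w$, which we number $T_{(1)},\dots,T_{(7)}$. For $i\leq3$, choose $t_i\in T_{(i)}$ with unit square such that $t_i^\bot\subset T_{(i)}$ is anisotropic modulo $\ell$. Write $N=\Z n$. Since $T_{(4)}$ contains a hyperbolic plane, there is $t_4\in T_{(4)}$ such that $t=t_1+\dots+t_4$ satisfies $(t,t)=-(n,n)$. Put $\varphi(n)=t$ and $g_\ell=s_n=-1$.
\end{itemize}

Define
\[
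\tilde H_\ell=\ell^{-1}(1+\varphi)N_\ell\ +\ \ell\,(1-\varphi)N_\ell\ +\ (T_\ell\cap\varphi(N_\ell)^\bot).
\]
The first two summands are totally isotropic and dual to each other. So $\tilde H_\ell$ is unimodular. One reads off that $\tilde H_\ell\cap V_\ell=\ell N_\ell$.

\begin{Lemma}\label{Lem:star}
The lattices $\tilde H_\ell$ and $g_\ell\tilde H_\ell$ satisfy $(*)$.
\end{Lemma}

\begin{proof}
In case (b), $\theta(g_\ell)=(1,\det N)$ is trivial by the choice of $\ell$. In the other cases, $g_\ell$ is a reflection in some vector. It suffices to find $y\in U\cap\tilde H_\ell$ whose square is a unit in the same square class as the square of that vector. Indeed, $s_y$ then preserves $\tilde H_\ell$, and we can take $g=g_\ell s_y\in\OO'(U)$.

In case (a), $U$ contains a primitive vector $\varphi(z)\in T_w$. Choose $z'\in N_\ell$ with $(z,z')=1$. The vectors $\ell^{-1}(z+\varphi(z))$ and $\ell z'$ lie in $U\cap\tilde H_\ell$. They span a unimodular hyperbolic plane, which represents every unit.

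In case (c), choose primitive vectors $x_i\in U\cap T_{(i)}$ for $i\leq3$. Put $a_i=(x_i,t)/(t,t)$ and
\[
y_i=x_i+a_in=(x_i-a_it)+a_i(n+t)\in U\cap\tilde H_\ell.
\]
Then
\[
(y_i,y_j)=\delta_{ij}(x_i,x_i)+a_ia_j(n,n).
\]
Suppose that some $x_i$ is isotropic modulo $\ell$. By the choice of $t_i$, the number $a_i$ is a unit, and $y=y_i$ has the required square class. If no $x_i$ is isotropic modulo $\ell$, the Gram matrix of the $y_i$ has rank at least two modulo $\ell$. Then their span represents every unit.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:exc}]
Let $R$ be a finite set of primes as above. For $I\subseteq R$, let $H^I\subset V\oplus W$ be the lattice with completions
\[
H^I_\ell=\begin{cases}g_\ell\tilde H_\ell&\ell\in I,\\ \tilde H_\ell&\ell\in R\setminus I,\\ H_\ell&\ell\notin R.\end{cases}
\]
It is even and unimodular. By surjectivity of the period map, it is the cohomology of a complex K3 surface $X^I$ isogenous to $X$. By Thm.~\ref{Thm:Bu}, all conjugates of $X^I$ under $\mathrm{Aut}(\C/k)$ are isogenous to $X$. So they fall into countably many isomorphism classes, and $X^I$ is defined over a number field \cite{GD}.

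The lattice $H^I\cap W$ does not depend on $I$. By Lem.~\ref{Lem:star} and Prop.~\ref{Prop:crit}, the $X^I$ satisfy (ii) over a suitable number field.

Suppose that $X^I\cong X^J$ over $\C$. The only Hodge isometries of $W$ are $\pm1$. Hence $hH^I=H^J$ for some $h\in\OO(V)$. Both lattices meet $V$ in $(\prod_{\ell\in R}\ell)N$, so $h\in\OO(N)$. An element of $\OO(V_\ell)$ which preserves $\tilde H_\ell$ acts trivially on the discriminant group of $\ell N_\ell$. It is thus congruent to $1$ modulo $\ell$. Writing $D$ for the symmetric difference of $I$ and $J$, we obtain
\[
h\equiv g_\ell\bmod\ell\quad(\ell\in D),\qquad h\equiv1\bmod\ell\quad(\ell\in R\setminus D).
\]
In cases (a) and (c), the determinant shows that $D=\emptyset$ or $D=R$. In case (b), $h$ lies in $\SO(N)$, an abelian group generated by two elements. Its image in $\prod_{\ell\in R}\SO(N/\ell N)$ has at most four elements of order dividing two. So there are at most four possibilities for $D$. In every case, the $X^I$ represent at least $2^{\#R-2}$ isomorphism classes. This gives (i) for large $R$.

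Finally we show that all types occur. For every totally real field $E$ and every $m\geq3$ with $m[E:\Q]\leq21$, there is a complex K3 surface with these invariants \cite{BGS}. Write it as the geometric generic fibre of a family over a number field. By Serre's specialisation argument \cite[\S10.6]{Se}, some closed fibre has the same $\ell$-adic monodromy group. The Mumford--Tate conjecture holds for K3 surfaces over finitely generated fields \cite{An}. So this fibre has the same Hodge group, and hence the same $N$, $E$ and $m$.
\end{proof}

\section{Applications and Remarks}
\label{s:Rem}

\subsection{Example: a quartic and a double plane}
\label{ss:ex}

Let $V$ have an isotropic basis $e_1,e_2$ with $(e_1,e_2)=1$. Consider the lattices
\[
N=\langle7e_1,e_1+e_2\rangle\cong\begin{pmatrix}0&7\\7&2\end{pmatrix},\qquad
N'=\langle7e_1,2e_1+e_2\rangle\cong\begin{pmatrix}0&7\\7&4\end{pmatrix}.
\]
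Embed $N$ primitively into the K3 lattice $H$. Then $W=V^\bot\cong\langle1\rangle^2\oplus\langle-1\rangle^{18}$.

Let $E=\Q(\sqrt2,\sqrt3)$ and $a=\sqrt2+\sqrt3-1$. This element has norm $-8$ and exactly one positive conjugate. We claim that $W$ is the trace form of $\langle a,a,-1,-1,-1\rangle$. The trace form of $\langle1\rangle$ is $\langle1,2,3,6\rangle\cong\langle1\rangle^4$. The trace form of $\langle a,a\rangle$ has signature $(2,6)$, determinant $1$ and Hasse invariant $(-1,-8)=(-1,-1)$. By Hasse--Minkowski, it is $\langle1\rangle^2\oplus\langle-1\rangle^6$, which proves the claim.

A very general period in the eigenspace of $E$ of signature $(2,3)$ gives a K3 surface with N\'eron--Severi lattice $N$ and endomorphism field $E$ \cite[Lem.~3.2]{vG}. As above, we specialise it to a surface $X$ over a number field with the same invariants.

The isometry $g:e_1\mapsto4e_1,\ e_2\mapsto e_2/4$ lies in $\OO'(V_7)$. Replacing $H_7$ by $gH_7$ gives a K3 surface $Y$ over a number field with N\'eron--Severi lattice $N'$. Neither $N$ nor $N'$ represents $-2$, and $N'$ does not represent $2$. All non-zero isotropic classes have degree at least $7$ with respect to the given classes of square $2$ and $4$. Hence $X$ is a double plane, while $Y$ is a smooth quartic which is not a double plane over $\C$. Nevertheless, Prop.~\ref{Prop:crit} gives $X_v\cong Y_v$ for almost all places $v$ of a suitable number field $k$.

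\subsection{Varieties over $\Q$}

The Weil restrictions of these two surfaces from $k$ to $\Q$ are simply connected smooth projective varieties. Their reductions are isomorphic over $\mathbb F_p$ for almost all $p$. Over $\C$, they are the products of the conjugates of $X$ and of $Y$. The factors of a product of K3 surfaces are unique up to order \cite{Be}, and $N\not\cong N'$. So the two varieties are not isomorphic over $\C$.

\subsection{Concluding remarks}

Density one cannot be weakened to positive density in Thm.~\ref{Thm:derived}. It is shown in \cite{FHV} that a sufficiently general K3 surface over a number field and a non-fine two-dimensional moduli space of sheaves on it have derived equivalent reductions at a set of places of positive density. Their transcendental lattices have different determinants.

For four of the exceptional types, we have $\rho+[E:\Q]\geq12$. In these cases, the geometric isomorphisms of Prop.~\ref{Prop:crit} also follow from Charles' Picard number jump \cite{Ch} and Thm.~\ref{Thm:FM}. For the other four types, the Picard number need not reach $12$, and the spinor norm is what decides.

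Our construction gives no control over the number field in Thm.~\ref{Thm:exc}. This suggests the following problem, for which the type $\rho=11$, $E=\Q$ seems the most accessible.

\begin{Question}
Are there two K3 surfaces over $\Q$ which are isomorphic over $\mathbb F_p$ for almost all $p$, but not over $\C$?
\end{Question}

\end{document}
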